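\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{externaltheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\title[Local distortion and fundamental groups]
{Stability of fundamental groups under small local distortion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blatt, Gilsbach, Reiter, and von der Mosel recently gave a criterion, in
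terms of local Gromov distortion and Hausdorff distance, for the
complements of two closed subsets of $\R^n$ to have the same fundamental
group and the same peripheral structure. We give a short elementary proof
of their theorem, with the same constants. All deformations run along
polygons obtained by maximizing a strictly concave function, so that no
partition of unity, differential equation, or nonsmooth calculus is
needed. The proof shows that the complements are even homotopy equivalent,
and it covers a configuration of nearest points that the original argument
leaves out.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Two knots are called \emph{equivalent} if a homeomorphism of $\R^3$ carries
one onto the other. Small $C^1$-perturbations of a regular $C^1$-knot do
not change its equivalence class, but bounds on scale-invariant energies
such as the M\"obius energy give no control in $C^1$. For this reason
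Blatt, Gilsbach, Reiter, and von der Mosel \cite{BGRM} looked for a purely
metric criterion for equivalence. Their starting point is the following
classical result, in which a peripheral subgroup means the image in the
knot group of the fundamental group of a deleted tubular neighborhood.

\begin{externaltheorem}[Knot equivalence via knot groups
{\cite{Waldhausen,GL}}]\label{thm:WGL}
Two tame knots are equivalent if some isomorphism of their knot groups
takes a peripheral subgroup of the first onto a peripheral subgroup of the
second.
\end{externaltheorem}

The main theorem of \cite{BGRM} supplies such isomorphisms. The stability
and compactness results of that paper, and its construction of symmetric
critical knots, all rest on it. Our aim is to prove this theorem by simpler
means.

\subsection{Fundamental groups and local distortion}
Let $M\subset\R^n$ be nonempty, closed, and path-connected, and let
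$\ell_M(z,z')$ be the infimum of the lengths of paths in $M$ from $z$ to
$z'$. Following \cite{BGRM} we define the \emph{local distortion at scale
$r>0$}, and a threshold for it, by
\[
\delta(M,r):=\sup_{\substack{z,z'\in M\\ 0<|z-z'|\le 2r}}
\frac{\ell_M(z,z')}{|z-z'|},
\qquad
g_n:=\sqrt{\frac{2n-2}{n}}\,\arcsin\sqrt{\frac{n}{2n-2}}.
\]
If $\R^n\setminus M$ is path-connected (in particular, nonempty), let
$P_M\subset\pi_1(\R^n\setminus M)$ be the set of classes whose loops can be
deformed in $\R^n\setminus M$ to loops arbitrarily close to $M$. This is
what \cite{BGRM} calls the peripheral subgroup.\footnote{These deformations
move the base point, so $P_M$ is invariant under conjugation. For a tame
knot it is the union of all peripheral subgroups in the sense of
Theorem~\ref{thm:WGL}. Our proof also gives the version with a fixed base
point; see Remark~\ref{rem:based}.}
We write $\dist_H$ for the Hausdorff distance.

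\begin{theorem}[Isomorphic fundamental groups]\label{thm:main}
Let $n\ge3$, and let $M_1,M_2\subset\R^n$ be nonempty, closed, and
path-connected, with path-connected complements. Suppose that for some
$r_1,r_2>0$
\begin{equation}\label{eq:hyp}
\delta(M_1,r_1)<g_n,\qquad \delta(M_2,r_2)<g_n,\qquad
\dist_H(M_1,M_2)<\tfrac14\min\{r_1,r_2\}.
\end{equation}
Then there is an isomorphism
$J:\pi_1(\R^n\setminus M_1)\to\pi_1(\R^n\setminus M_2)$ with
$J(P_{M_1})=P_{M_2}$. Moreover, $J$ is induced by a homotopy equivalence
of the complements.
\end{theorem}

Without its last sentence this is \cite[Theorem~1.2]{BGRM}. The sets $M_i$
need not be bounded. Together with Theorem~\ref{thm:WGL}, which is used
nowhere else, the proof yields the criterion for knots.

\begin{corollary}[Knot equivalence {\cite[Corollary~1.3]{BGRM}}]
\label{cor:knots}
Two tame knots whose images $M_1,M_2\subset\R^3$ satisfy \eqref{eq:hyp}
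are equivalent.
\end{corollary}

\subsection{Strategy and outline}
The link between distortion and the distance function $d=\dist(\cdot,M)$
goes back to Gromov and Pansu \cite[Section~1.14 and Appendix~A]{Gromov};
see also \cite[Proposition~3]{BSZ}. Small distortion bounds the angles
between the directions from a point to its nearest points in $M$. Where
these directions lie in an open hemisphere, $d$ has no critical point in
the sense of Grove and Shiohama \cite{GS}, and one usually continues with
the flow of a vector field glued together from local ascent directions.
This is the route of \cite[Sections~2--4]{BGRM}, which uses the spherical
Jung theorem, a partition of unity, two flows, and Clarke's generalized
gradients.

We replace that construction by the formula
\begin{equation}\label{eq:v}
v(x):=\argmax_{w\in\R^n}\big(d(x+w)^2-2|w|^2\big).
\end{equation}
Concavity alone shows that $v$ is continuous, that $d$ increases from $x$
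to $x+v(x)$, and that $d$ decreases from $x$ to $x-\frac12v(x)$. Repeating
these two steps gives all the homotopies we need. The map
$x\mapsto x+v(x)$ is a proximal map as in Moreau \cite{Moreau} and Lasry
and Lions \cite{LL}. Cannarsa, Cheng, and Fathi \cite{CCF} have built
homotopies by iterating maximizers of this kind, in order to study the
singular set of $d$.

One point needs care. The threshold $g_n$ bounds the angles mentioned above
by $\arccos(-\frac1{n-1})$, and \cite[Corollary~2.2]{BGRM} infers from this
bound that the directions lie in an open hemisphere. The bound alone does
not imply that. The vertices of a regular simplex inscribed in the unit
sphere lie in no hemisphere, although their mutual angle
$\arccos(-\frac1n)$ is smaller; for $n=3$ it is about $109.5^\circ$,
compared with $120^\circ$. The inference is valid for the smaller threshold
$g_{n+1}$. To keep $g_n$, we show that such configurations can only occur
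at strict local maxima of $d$, and that a strict local maximum close to $M$
makes the complement contractible.

Section~\ref{sec:nearest} contains the only use of the distortion bound.
In Section~\ref{sec:step} we study \eqref{eq:v} and construct the
deformations. In Section~\ref{sec:iso} we compare the two complements by
interleaving the superlevel sets of their distance functions, an argument
due to Chazal and Lieutier \cite{CL}.

\section{Nearest points in sets of small local distortion}
\label{sec:nearest}
In this section and the next, $M\subset\R^n$ is nonempty, closed, and
path-connected, its complement $X:=\R^n\setminus M$ is path-connected, and
$\delta(M,r)<g_n$. We put
\[
d(y):=\dist(y,M),\qquad \Gamma(y):=\{z\in M:|y-z|=d(y)\},
\]
and we call a strict local maximum point of $d$ a \emph{peak}.

\begin{lemma}[Direction of ascent]\label{lem:ascent}
There is $\kappa>0$ with the following property. If $0<d(y)\le r$ and $y$
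is not a peak, then there is a unit vector $e$ such that
\[
\langle y-z,e\rangle\ge\kappa\,d(y)\qquad\text{for all }z\in\Gamma(y).
\]
\end{lemma}

\begin{proof}
Let $z,z'\in\Gamma(y)$ subtend an angle $\chi\in(0,\pi]$ at $y$. Then
$|z-z'|=2d(y)\sin\frac\chi2\le2r$. Paths in $M$ avoid the open ball of
radius $d(y)$ about $y$, and projecting them radially onto its boundary
does not increase their length. Hence $\ell_M(z,z')\ge\chi\,d(y)$, and
\[
\frac{\chi/2}{\sin(\chi/2)}\le\delta(M,r)<g_n .
\]
The left-hand side is continuous and strictly increasing in $\chi$, and it
equals $g_n$ when $\cos\chi=-\frac1{n-1}$. So there is
$c\in[0,\frac1{n-1})$, independent of $y$, such that
$\langle u,u'\rangle\ge-c$ for all $u,u'$ in the compact set of unit
vectors $U:=\{(y-z)/d(y):z\in\Gamma(y)\}$.

Suppose that $\conv U$ contains a closed ball of radius $b>0$ about $0$.
Then for each $w\in\R^n$ there is $u\in U$ with
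$\langle u,w\rangle\le-b|w|$, whence
\[
d(y+w)^2\le|d(y)u+w|^2\le d(y)^2-2b\,d(y)|w|+|w|^2 .
\]
This would make $y$ a peak. Thus $0$ is not an interior point of
$\conv U$, and so the point $q\in\conv U$ of least norm lies on the
boundary of $\conv U$. By Carath\'eodory's theorem, applied in a supporting
hyperplane at $q$, we can write $q=\sum_{j=1}^n\lambda_ju_j$ as a convex
combination of $n$ points of $U$. Since $\sum_j\lambda_j^2\ge\frac1n$,
\[
|q|^2\ge\sum_j\lambda_j^2-c\Big(1-\sum_j\lambda_j^2\Big)
\ge\frac{1-(n-1)c}{n}=:\kappa^2>0 .
\]
The minimality of $|q|$ gives $\langle u,q\rangle\ge|q|^2$ for all
$u\in U$, so we may take $e:=q/|q|$.
\end{proof}

\section{Proximal steps for the distance function}\label{sec:step}
The first lemma of this section holds for every nonempty closed set $M$.

\begin{lemma}[The proximal step]\label{lem:step}
Formula \eqref{eq:v} defines a continuous map $v:\R^n\to\R^n$ that vanishes
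at peaks. For $x\in X$ and $-\frac12\le s\le t\le1$ we have
$x+tv(x)\in X$ and
\begin{equation}\label{eq:mono}
d(x+tv(x))^2-d(x+sv(x))^2\ge(t-s)\,|v(x)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\R^n$. The function
\[
F(w):=d(x+w)^2-|w|^2=\inf_{z\in M}\big(|x-z|^2+2\langle x-z,w\rangle\big)
\]
is an infimum of affine functions. So $F$ is concave, and $F(w)-|w|^2$ is
strictly concave and tends to $-\infty$ as $|w|\to\infty$. The latter
function therefore has exactly one local maximum point $v=v(x)$, which is
global. If $x$ is a peak, this point is $0$.

The concave function $\varphi(t):=F(tv)$ satisfies
$\varphi(1)-\varphi(t)\ge(1-t^2)|v|^2$ by the choice of $v$. Hence its left
derivative at $1$ is at least $2|v|^2$, and by concavity so are all its
difference quotients on $(-\infty,1]$. In other words,
\[
d(x+tv)^2-d(x+sv)^2\ge(t-s)(2+s+t)\,|v|^2\qquad\text{for }s\le t\le1 .
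\]
This implies \eqref{eq:mono}. For $s=-1$ it gives
$d(x+tv)\ge(1+t)|v|$, so $x+tv\in X$ if $x\in X$ and $-1<t\le1$.
It also gives $|v(x)|\le d(x)$. Thus, if $x_k\to x$, the sequence $v(x_k)$
is bounded. Each of its limit points is a maximizer in \eqref{eq:v} and so
equals $v(x)$. Hence $v$ is continuous.
\end{proof}

We obtain two continuous maps $T,S:X\to X$,
\[
T(x):=x+v(x),\qquad S(x):=x-\tfrac12v(x),\qquad\text{with}\quad
d\circ S\le d\le d\circ T .
\]

\begin{lemma}[Length of a step]\label{lem:length}
Let $x\in X$. If $y:=T(x)$ is not a peak and $d(y)\le r$, then
$|v(x)|\ge\frac\kappa2\,d(x)$.
\end{lemma}

\begin{proof}
Take $e$ from Lemma~\ref{lem:ascent}, and for $s>0$ choose
$z_s\in\Gamma(y+se)$. Using first $|y-z_s|\ge d(y)$, and then comparing
$v=v(x)$ with $v+se$ in \eqref{eq:v}, we find
\[
2s\langle y-z_s,e\rangle\le d(y+se)^2-d(y)^2
\le2|v+se|^2-2|v|^2\le4s|v|+2s^2 .
\]
Along a sequence $s\to0$ the points $z_s$ converge to some
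$z\in\Gamma(y)$. Dividing by $2s$ we obtain
$\kappa\,d(x)\le\kappa\,d(y)\le\langle y-z,e\rangle\le2|v|$.
\end{proof}

The connectedness of $X$ now disposes of the peaks.

\begin{lemma}[Low peaks]\label{lem:peaks}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $d<r$ everywhere, then there is a peak.
\item[\rm(ii)] If $p$ is a peak with $d(p)<r$, then $d\le d(p)$ everywhere
and $X$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $E:=\{\text{peaks}\}\cup\{d>r\}$ satisfies $T(E)\subset E$. By
\eqref{eq:mono} and Lemma~\ref{lem:length}, a step $x\mapsto T(x)$ that
ends outside $E$ multiplies $d^2$ by at least $1+\kappa^2/4$. So for each
compact $K\subset X$ there is $k$ with $T^k(K)\subset E$. This proves (i).

For (ii), let $K\subset X$ be compact and connected with $p\in K$. There
are at most countably many peaks, since each is the unique maximum point of
$d$ on some ball with rational center and radius. So the connected set
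$T^k(K)$ contains $p$ and has at most countably many points in the
neighborhood $\{d<r\}$ of $p$. This forces $T^k(K)=\{p\}$, for otherwise
$|\cdot-p|$ would take all small positive values on $T^k(K)$.

Every closed ball in $X$ lies in such a set $K$. Hence the polygon with
vertices $x,T(x),T^2(x),\dots$, which lies in $X$ and depends continuously
on $x\in X$, stops at $p$ after a locally bounded number of steps. Thus
$d(x)\le d(p)$, and traversing the $k$-th edge in time $2^{-k}$,
$k=1,2,\dots$, contracts $X$ to $p$.
\end{proof}

If there are no low peaks, then $T$ and $S$ move points to a prescribed
level of $d$.

\begin{proposition}[Deformations away from and towards $M$]
\label{prop:deform}
Let $0<a<R\le r$, and suppose that $N:=\{0<d<R\}$ contains no peak.
\begin{enumerate}
\item[\rm(i)] There is a homotopy $h_t:X\to X$, $t\in[0,1]$, fixing
$\{d\ge a\}$ pointwise, such that $h_0=\Id$, $d\circ h_t\ge d$, and
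$d\circ h_1=\max\{d,a\}$.
\item[\rm(ii)] The set $\{0<d\le a\}$ is a strong deformation retract
of $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in N$ either $T(x)\in N$, and Lemma~\ref{lem:length} applies, or
$d(T(x))\ge R$. As $d$ is $1$-Lipschitz, in both cases
\begin{equation}\label{eq:speed}
|v(x)|\ge\min\{\tfrac\kappa2\,d(x),\,R-d(x)\}>0 .
\end{equation}
Let $\gamma_x:\R\to X$ be the polygon with $\gamma_x(k)=T^k(x)$ and
$\gamma_x(-k)=S^k(x)$ for $k=0,1,2,\dots$, affine between consecutive
integers. Then $\gamma_x(t)$ is continuous in $(x,t)\in N\times\R$. By
\eqref{eq:mono} and \eqref{eq:speed}, the function $d\circ\gamma_x$ is
non-decreasing, and strictly increasing as long as it is less than $R$. By
the same two inequalities, neither of the monotone sequences $d(T^k(x))$
and $d(S^k(x))$ stays in a compact subinterval of $(0,R)$. Hence there is
exactly one $\tau(x)\in\R$ with $d(\gamma_x(\tau(x)))=a$.

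The function $\tau$ is continuous, because $s<\tau(x)<t$ is equivalent to
$d(\gamma_x(s))<a<d(\gamma_x(t))$, which is an open condition on $x$.
It vanishes on $\{d=a\}$. For (i) set $h_t(x):=\gamma_x(t\tau(x))$ where
$d(x)\le a$, and $h_t(x):=x$ elsewhere. For (ii) use the same formula where
$a\le d(x)<R$, and the identity on the rest of $N$.
\end{proof}

\section{Comparing the two complements}\label{sec:iso}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r:=\min\{r_1,r_2\}$, $X_i:=\R^n\setminus M_i$, and
$d_i:=\dist(\cdot,M_i)$, and fix $\varepsilon$ with
$\dist_H(M_1,M_2)<\varepsilon<\frac r4$. Then $\delta(M_i,r)<g_n$ and
\begin{equation}\label{eq:close}
|d_1-d_2|<\varepsilon\qquad\text{on }\R^n .
\end{equation}
Throughout, $\{i,j\}=\{1,2\}$ and $N_i:=\{0<d_i<3\varepsilon\}$.

\smallskip
\emph{Step 1. Peaks.}
Suppose that $d_i$ has a peak in $N_i$. Lemma~\ref{lem:peaks}(ii) shows
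that $X_i$ is contractible and $d_i<3\varepsilon$ everywhere. Then
$d_j<4\varepsilon<r$ everywhere, so $X_j$ is contractible by both parts of
that lemma, and the theorem holds trivially. We may therefore assume that
Proposition~\ref{prop:deform} applies to both sets with $R=3\varepsilon$.

\smallskip
\emph{Step 2. The homotopy equivalence.}
Let $f_i$ be the map $h_1$ of Proposition~\ref{prop:deform}(i) for $M_i$
and $a=\varepsilon$. It retracts $X_i$ onto $\{d_i\ge\varepsilon\}$, which
lies in $X_j$ by \eqref{eq:close}. Now let $h_t$ be the homotopy for $M_i$
and $a=2\varepsilon$. Each $h_t\circ f_i$ takes values in
$\{d_i\ge\varepsilon\}\subset X_j$, and $h_1\circ f_i$ takes values in
$\{d_i\ge2\varepsilon\}\subset\{d_j\ge\varepsilon\}$, where $f_j$ is the
identity. Hence, as maps from $X_i$ to itself,
\begin{equation}\label{eq:inverse}
f_j\circ f_i\simeq f_j\circ h_1\circ f_i=h_1\circ f_i\simeq f_i\simeq\Id
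\qquad\text{relative to }\{d_i\ge2\varepsilon\}.
\end{equation}
So $f_1:X_1\to X_2$ and $f_2:X_2\to X_1$ are homotopy equivalences.

The continuous function $\max\{d_1,d_2\}$ is less than $\varepsilon$ on
$M_1$ and at least $2\varepsilon$ on the image of $h_1$, so it equals
$2\varepsilon$ at some point $x_0$. By \eqref{eq:close} both $f_i$ fix
$x_0$, and thus they induce isomorphisms
$J_i:\pi_1(X_i,x_0)\to\pi_1(X_j,x_0)$. These are inverse to each other by
\eqref{eq:inverse}, applied to an index $i$ with $d_i(x_0)=2\varepsilon$.

\smallskip
\emph{Step 3. Peripheral classes.}
For $L_i:=\{0<d_i\le2\varepsilon\}$ we have, again by \eqref{eq:close},
\begin{equation}\label{eq:collar}
f_i(L_i)\subset\{\varepsilon\le d_i\le2\varepsilon\}\subset N_j .
\end{equation}
A loop representing a class in $P_{M_i}$ can be deformed in $X_i$ into
$L_i$. Its image under $f_i$ can then be deformed in $X_j$ into $N_j$, and
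from there, by Proposition~\ref{prop:deform}(ii), into $\{0<d_j\le a\}$ for
arbitrarily small $a>0$. Hence $J_i(P_{M_i})\subset P_{M_j}$ for $i=1,2$.
Since $J_2=J_1^{-1}$, the isomorphism $J:=J_1$ maps $P_{M_1}$ onto
$P_{M_2}$.
\end{proof}

\begin{remark}[Fixed base point]\label{rem:based}
In the situation of Steps 2 and 3, let $Q_i$ be the image of
$\pi_1(N_i,x_0)$ in $\pi_1(X_i,x_0)$. By
Proposition~\ref{prop:deform}(ii), this subgroup is also the image of
$\pi_1(\{0<d_i\le a\})$ for every $a\in(0,3\varepsilon)$, the base point
being joined to $x_0$ within $N_i$. In particular, $Q_i$ is the image of
$\pi_1(L_i,x_0)$. So \eqref{eq:collar} gives $J_i(Q_i)\subset Q_j$ for
$i=1,2$, and therefore $J(Q_1)=Q_2$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
Here the functions $d_i$ are unbounded, so the trivial case of Step~1 does
not occur. Choose tubular neighborhoods $V_i$ of the tame knots $M_i$ and
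$a\in(0,3\varepsilon)$ with
$\{d_i\le a\}\subset V_i\subset\{d_i<3\varepsilon\}$. By
Remark~\ref{rem:based} the image of $\pi_1(V_i\setminus M_i)$ is $Q_i$,
and $J(Q_1)=Q_2$. Now Theorem~\ref{thm:WGL} applies.
\end{proof}

\end{document}
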